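# Traces of Bergman, Hardy and bounded holomorphic functions on arbitrary analytic subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a smoothly bounded strictly pseudoconvex domain and $X$ a proper analytic subspace of a neighbourhood of $\overline D$. The space $X$ may be singular, non-reduced, of mixed dimension, and tangent to $\partial D$. We characterize the restrictions to $X$ of the weighted Bergman spaces and Hardy spaces for all $0<p<\infty$, and of $H^\infty(D)$, and we construct bounded linear extension operators. This removes the hypotheses on $X$ from Andersson's extension theorem and replaces its sufficient condition by a necessary and sufficient one.

## 1. Introduction

Let $D\subset\mathbb C^N$ be a bounded strictly pseudoconvex domain with a $C^\infty$ defining function $\rho$, and put $\delta=-\rho$. Let $\mathcal J\ne0$ be a coherent ideal sheaf on a connected neighbourhood $\Omega$ of $\overline D$. Let $X$ be the associated analytic space and $Z$ its underlying set. We assume $Z\cap D\neq\emptyset$.

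An *extension* of $\phi\in\mathcal O(X\cap D)=\Gamma(D,\mathcal O/\mathcal J)$ to an open set $U\subset D$ is a function in $\mathcal O(U)$ whose class modulo $\mathcal J$ is $\phi$. Extensions to $D$ exist by Cartan's Theorem B. For $0<p<\infty$ put
$$\|\Phi\|_{p,r}^p=\int_D|\Phi|^p\delta^r\,dV\quad(r>-1),\qquad \|\Phi\|_{p,-1}^p=\sup_{0<s<s_*}\int_{\{\delta=s\}}|\Phi|^p\,d\sigma ,$$
where $s_*$ is small and fixed. Thus $r=-1$ gives the Hardy space $H^p$.

### Previous results

Andersson [An, Theorem 1.1] assumes that

**(A)** $X$ has pure codimension $\kappa$, $Z$ is smooth and transversal to $\partial D$, and $X$ is Cohen–Macaulay along $Z\cap\partial D$.

For $1\le p<\infty$ and $r>-1$ he obtains an extension $\Phi$ with
$$\|\Phi\|_{p,r}^p\le C\int_{Z\cap D}|\phi|_X^p\,\delta^{r+\kappa}\,dV_Z. \tag{1}$$
Here $|\phi|_X$ is a pointwise norm defined by Noetherian operators.

For reduced smooth $X$, bounded extension is due to Henkin [He] in the transversal case and to Amar [Am] without transversality. Hardy spaces were treated by Cumenge [Cu], and jets along transversal submanifolds by Ortega and Fàbrega [OF].

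For singular $X$, a bounded function need not have an $L^2$ extension [DM]. The strongest positive results I know are those of Alexandre and Mazzilli. They treat transversal reduced curves in strictly convex domains in $\mathbb C^2$ [AM1], and transversal reduced hypersurfaces with restricted boundary singularities [AM2]. They characterize $L^p$ traces for $1\le p<\infty$. For $p=\infty$ their necessary conditions yield an extension in BMO.

### The new result

For $z\in D$ and $\xi\in\mathbb C^N$ put
$$|\xi|_z^2=\frac{|\xi|^2}{\delta(z)}+\frac{|\partial\rho(z)\xi|^2}{\delta(z)^2},\qquad B_z(\varepsilon)=\{\zeta:|\zeta-z|_z<\varepsilon\}.$$
For small $\varepsilon$ these ellipsoids are comparable to Kobayashi balls. Define the local norm
$$\|\phi\|_z=\inf\Big\{\sup_{B_z(\varepsilon)}|F|:\ F\text{ extends }\phi\text{ to a neighbourhood of }\overline{B_z(\varepsilon)}\Big\}.$$
It is upper semicontinuous in $z$, and it vanishes unless $\overline{B_z(\varepsilon)}$ meets $Z$.

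**Theorem 1.** *There is $\varepsilon_0>0$ such that the following holds for every $\mathcal J$ as above and every $0<\varepsilon\le\varepsilon_0$. The infima are over all extensions $\Phi\in\mathcal O(D)$ of $\phi$, both sides may be infinite, and the constants do not depend on $\phi$.*

*(a) For $0<p<\infty$ and $r\ge-1$,*
$$\inf\|\Phi\|_{p,r}^p\asymp\int_D\|\phi\|_z^p\,\delta(z)^r\,dV(z).$$

*(b) $\ \inf\|\Phi\|_\infty\asymp\sup_{z\in D}\|\phi\|_z$.*

*(c) For each $\beta\ge N+1$, a single linear extension operator gives the upper bound in (b), and in (a) for all $p,r$ with $\beta\min(1,p)>N+1+r$.*

Three special cases make the local norm explicit. The first shows that Theorem 1 contains (1) and extends its range.

**Corollary 2.** *Under (A), estimate (1) holds for all $0<p<\infty$ and $r\ge-1$. There is also an extension with $\|\Phi\|_\infty\le C\sup|\phi|_X$.*

**Corollary 3.** *Let $Z$ be smooth of codimension $\kappa$, not necessarily transversal, and let $\mathcal J=\mathcal J_Z^{M+1}$. For $a\in Z\cap D$ put $|\phi|_M(a)=\sum_{k\le M}\sup_{|\xi|_a\le1}|\phi^{(k)}(a)(\xi,\dots,\xi)|$. Then for $0<p<\infty$ and $r\ge-1$,*
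$$\inf\|\Phi\|_{p,r}^p\asymp\int_{Z\cap D}|\phi|_M^p\,\delta^{r+\kappa}\big(\delta+|\partial(\rho|_Z)|^2\big)\,dV_Z,\qquad \inf\|\Phi\|_\infty\asymp\sup|\phi|_M .$$

This gives the sharp form of [An, Theorem 1.2] in every codimension, as anticipated in the last remark of [An].

Now let $\mathcal J=(f)$ be principal. For $a\in D$ and $|\xi|_a=1$, take zeros $s_0,\dots,s_k$ of $s\mapsto f(a+s\xi)$ in $|s|<\varepsilon$, repeated at most according to multiplicity. The divided difference of $s\mapsto F(a+s\xi)$ at these nodes is the same for every extension $F$ of $\phi$. Let $\Delta_n(\phi)$ be the supremum of the moduli of all such divided differences with $k\le n$.

**Corollary 4.** *For every principal $\mathcal J$ there is $n$ such that $\inf\|\Phi\|_\infty\asymp\Delta_n(\phi)$. If $X$ is reduced, it suffices to use distinct nodes.*

Thus the divided-difference condition of [AM1] gives a bounded extension, in every dimension and without transversality. In §7 we also show that (1) is false without the Cohen–Macaulay hypothesis, so a change of norm is unavoidable.

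### Method and credit

We construct one free resolution of $\mathcal O/\mathcal J$, with norms depending on the point, that is uniformly exact on all the $B_z$ (§§3–4). Local extensions are then glued by the classical Čech–Dolbeault argument (§§5–6).

Section 3 adapts the idea of local flattening [Hi, HLT]. Local quotient norms were used for interpolation in the disc by Luecking [Lu]. Limits of rescaled polynomial ideals, uniform division and adapted coefficient metrics also appear in the recent work on the Arveson–Douglas conjecture [BD, DFT1, DFT2]. That work concerns essential normality of polynomial modules on the ball, and we do not use its results.

## 2. Geometry

For $z,\zeta\in\overline D$ put
$$d(z,\zeta)=\delta(z)+\delta(\zeta)+|z-\zeta|^2+|\partial\rho(\zeta)(z-\zeta)|,\qquad \tau(z)=\inf_{z'\in Z\cap D}d(z',z).$$
For $\zeta\in D$ put $\Lambda(z,\zeta)=d(z,\zeta)/\delta(\zeta)\ge1$. When the arguments of $d$ or $\Lambda$ are omitted, they are $(z,\zeta)$.

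The following standard facts come from Taylor's formula and $|\partial\rho(z)-\partial\rho(\zeta)|\lesssim|z-\zeta|$.

**(G1)** $d(z,\zeta)\asymp d(\zeta,z)$ and $d(z,x)\lesssim d(z,\zeta)+d(\zeta,x)\le2\Lambda(z,\zeta)\,d(\zeta,x)$.

**(G2)** $|z-\zeta|_\zeta\lesssim\Lambda\lesssim1+|z-\zeta|_\zeta^2$.

**(G3)** If $|\xi|^2+|\partial\rho(z)\xi|\le t\le 2d$, then $|\partial\rho(\zeta)\xi|\lesssim\sqrt{td}$, and so $|\xi|_\zeta\lesssim(t/d)^{1/2}\Lambda$. In particular, $|\xi|_\zeta\lesssim(\delta(z)/d)^{1/2}\Lambda\,|\xi|_z$ for all $\xi$ when $z\in D$.

**(G4)** There is $\varepsilon_1\in(0,1)$ such that $B_z(\varepsilon_1)\Subset D$ and, for $\zeta\in B_z(\varepsilon_1)$,
$$\delta(\zeta)\asymp\delta(z),\qquad \tfrac12|\xi|_z\le|\xi|_\zeta\le2|\xi|_z,\qquad d(\cdot,\zeta)\asymp d(\cdot,z).$$
We take $\varepsilon_0=\varepsilon_1/10$. If $s\le\varepsilon_0$ and $B_a(s)$ meets $B_b(s)$, then $b\in B_a(5s)$.

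**(G5)** $B_z(s)$ has volume $\asymp s^{2N}\delta(z)^{N+1}$. The set $\{d(\cdot,\zeta)<t\}$ meets each level set $\{\delta=s\}$, $0\le s<s_*$, in area $\lesssim t^N$. Its $\delta^rdV$-measure is $\lesssim t^{N+1+r}$ for $r>-1$.

Choose linear maps $L_a$ with $|L_aw|_a=|w|$. Then $\|L_a\|\le\delta(a)^{1/2}$ and $\|L_a^{-1}\|\lesssim\delta(a)^{-1}$.

By (G4) and (G5), $\int_{d<t}(1+|\zeta-z|_\zeta^{1-2N})\,dV(\zeta)\lesssim t^{N+1}$. Near the singularity one substitutes $\zeta=z+L_zw$. Summing over dyadic $t$ gives, for all $t_0>0$,
$$\int_D\min(1,t_0/d)^{1/2}\,d^{\,1/4-N-1}\big(1+|\zeta-z|_\zeta^{1-2N}\big)\,dV(\zeta)\lesssim t_0^{1/4}. \tag{2}$$

## 3. Uniform division on small ellipsoids

Let $\mathbb B$ be the unit ball. For a polydisc $\Delta$ centred at $0$ with polyradius $\varrho$, let $\mathcal B$ be the Banach algebra of series $\sum h_\alpha w^\alpha$ with $\sum|h_\alpha|\varrho^\alpha<\infty$. We first recall the Grauert–Hironaka division theorem (see [Ga]).

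**Lemma 5.** *Let $A$ be an $l\times k$ matrix over $\mathbb C\{w\}$, with image $M$. There is a set $\Sigma$ of monomials $w^\alpha\mathbf e_i$ with the following properties. Call a series standard if all its monomials lie in $\Sigma$.*

*(i) The only standard element of $M$ is $0$.*

*(ii) For arbitrarily small $\Delta$ there is a bounded linear map $Q_0:\mathcal B^l\to\mathcal B^k$ such that $h-AQ_0h$ is standard for all $h$.*

*In particular $h=AQ_0h$ for $h\in M\cap\mathcal B^l$.*

*Proof.* Give the $w_j$ and $\mathbf e_i$ positive, rationally independent weights. The initial monomial of a series is its monomial of least weight. Let $\Sigma$ consist of the monomials that are not initial for any element of $M$. By Dickson's lemma there are finitely many $b_j=Ac_j$, with monic initial terms $m_j$, such that each monomial outside $\Sigma$ has the form $w^\alpha m_j$. Fix one such representation for each.

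Let $U$ fix the monomials in $\Sigma$ and send $w^\alpha m_j$ to $w^\alpha b_j$. Use the $\ell^1$-norm in which a monomial of weight $x$ has norm $s^x$. For small $s$ we have $\|b_j-m_j\|\le\|m_j\|/2$, so $\|U-I\|\le1/2$. Write $U^{-1}h=\sum q_jm_j+h'$, with $h'$ standard, using the fixed representations. Then $h=\sum q_jb_j+h'$, and we put $Q_0h=\sum q_jc_j$. ∎

Let $g$ be a holomorphic matrix on $\Omega$ with $l$ rows, and let $\mathcal M\subset\mathcal O^l$ be its image sheaf. Let $E^{(n)}$ be the finite-dimensional space of sections $gP$, where $P$ is a polynomial vector of degree at most $n$.

**Proposition 6.** *For each $\gamma\ge1$ there is $n$ with the following property. Let $a\in\overline D$, $L\in GL_N(\mathbb C)$ and $S\in GL_l(\mathbb C)$ satisfy*
$$\|L\|\le1/n,\qquad\|L^{-1}\|\le\|L\|^{-\gamma},\qquad\|S\|\,\|S^{-1}\|\le\|L\|^{-\gamma}. \tag{3}$$
*Then there are $e_1,\dots,e_n\in E^{(n)}$ with $\sup_{a+L\mathbb B}|Se_i|\le1$ such that every bounded section $h$ of $\mathcal M$ over $a+L\mathbb B$ can be written*
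$$h=\sum u_ie_i\quad\text{on }a+n^{-1}L\mathbb B,\qquad|u_i|\le n\sup_{a+L\mathbb B}|Sh|,$$
*with holomorphic $u_i$ depending linearly on $h$.*

*Proof.* Suppose not. For each large $\nu$, choose $(a_\nu,L_\nu,S_\nu)$ for which the statement fails with $n=\nu$. By homogeneity we may take $\|S_\nu\|=1$. Passing to a subsequence, $a_\nu\to a_0$, $S_\nu\to S_0$ and $L_\nu\to0$.

**Step 1: models.** A *model* consists of the following data.

- A subsequence of the indices $\nu$, and points $t_\nu\to0$ in some $\mathbb C^q$ whose first coordinates are the entries of $(a_\nu-a_0,L_\nu,S_\nu-S_0)$. Thus $a_\nu=a(t_\nu)$, $L_\nu=L(t_\nu)$ and $S_\nu=S(t_\nu)$ for affine functions $a,L,S$ with $L(0)=0$.
- A matrix $V(t,y,w)$ with $l$ rows over $\mathcal P=\mathbb C\{t,y\}[w]$, where $y,w\in\mathbb C^N$, whose first columns are $S(t)g(a(t)+y)$.

We require that, for large $\nu$, the columns of
$$S_\nu^{-1}V\big(t_\nu,\,z-a_\nu,\,L_\nu^{-1}(z-a_\nu)\big) \tag{4}$$
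be sections of $\mathcal M$ on a neighbourhood of $a_0$ independent of $\nu$. The matrix $S(t)g(a(t)+y)$ alone gives a model.

For $F\in\mathcal P$ write $\tilde F(t,w)=F(t,L(t)w,w)$. This is holomorphic for small $t$ and $|w|<2$. The *limit module* of a model is the image $M\subset\mathbb C\{w\}^l$ of $A=\tilde V(0,\cdot)$. Since $\mathbb C\{w\}^l$ is Noetherian, we can fix a model whose limit module is maximal. Let $k$ be its number of columns.

**Step 2: the remainder.** Apply Lemma 5 to $A$, with $\overline\Delta\subset\mathbb B$. For small $t$, the operator $J(t)=I+(\tilde V(t)-A)Q_0$ on $\mathcal B^l$ is invertible and holomorphic in $t$. Put $Q(t)=Q_0J(t)^{-1}$ and $R(t)=(I-AQ_0)J(t)^{-1}$. Then
$$I=\tilde V(t)Q(t)+R(t), \tag{5}$$
and all values of $R(t)$ are standard.

**Step 3: $R(t_\nu)\tilde V(t_\nu)=0$ for large $\nu$.** Consider the Taylor coefficients in $w$ of the components of $R(t)\tilde V(t)b$, for all $b\in\mathcal B^k$. They are holomorphic functions of $t$ on one fixed ball. Finitely many of them, say $\lambda_1,\dots,\lambda_e$, generate the ideal $\mathfrak a\subset\mathbb C\{t\}$ generated by them all. By Lemma 5 in the variable $t$, all of them are holomorphic combinations of the $\lambda_i$ on one fixed polydisc.

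Suppose the assertion fails. After passing to a subsequence and renumbering, we then have
$$\lambda_1(t_\nu)\ne0,\qquad \lambda_i(t_\nu)/\lambda_1(t_\nu)\to\mu_i\in\mathbb C .$$
Choose $b$ so that $\lambda_1$ is a coefficient of $G=R(t)\tilde V(t)b$, and put $\mathcal C=\mathbb C\{t,w\}$. By (5), $G\in\tilde V\mathcal C^k$. All the $w$-coefficients of $G$ lie in $\mathfrak a$, so $G\in\mathfrak a\,\mathcal C^l$ by Krull's intersection theorem.

The ring $\mathcal A=\mathcal P/(y-L(t)w)$ is Noetherian, and $F\mapsto\tilde F$ maps it to $\mathcal C$. This map identifies the completion of $\mathcal A$ at the maximal ideal $(t,y,w)$ with the completion $\mathbb C[[t,w]]$ of $\mathcal C$. That completion is flat over $\mathcal A$ and faithfully flat over $\mathcal C$, so $\mathcal C$ is flat over $\mathcal A$. Flat extension commutes with finite intersections of submodules [Ma, Theorem 7.4]. Hence $G\in(\mathfrak a\mathcal A^l\cap V\mathcal A^k)\,\mathcal C$. Explicitly,
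$$G=\sum_jc_j\tilde G_j,\qquad G_j=\sum_i\lambda_iG_{ij}\equiv Vb_j\pmod{y-L(t)w},$$
with finitely many $c_j\in\mathcal C$, $G_{ij}\in\mathcal P^l$ and $b_j\in\mathcal P^k$.

Adjoin new parameters $s_i$, with values $s_{i,\nu}=\lambda_i(t_\nu)/\lambda_1(t_\nu)-\mu_i\to0$, and new columns
$$V_j'=\sum_i(\mu_i+s_i)G_{ij}.$$
For $(t,s)=(t_\nu,s_\nu)$ and $w=L_\nu^{-1}y$ we have $V_j'=Vb_j/\lambda_1(t_\nu)$. This holds for $y$ in a fixed neighbourhood of $0$, because elements of $\mathcal P$ are polynomial in $w$. So we have a new model, whose limit module $M'$ contains $M$. Uniformly near $w=0$,
$$\frac{G(t_\nu,w)}{\lambda_1(t_\nu)}=\sum_jc_j(t_\nu,w)\tilde V'_j(t_\nu,s_\nu,w)\longrightarrow\sum_jc_j(0,w)\tilde V_j'(0,0,w)\in M'.$$
The limit is standard and has a coefficient equal to $1$, so it is not in $M$. This contradicts maximality.

**Step 4: truncation.** By Step 3 and (5), the space $Y_\nu=\tilde V(t_\nu)\mathcal B^k$ equals $\ker R(t_\nu)$. It is therefore closed, and $\tilde V(t_\nu)Q(t_\nu)$ is the identity on it.

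By (3), the columns of (4) are $O(\|L_\nu\|^{-m})$ on a fixed neighbourhood of $a_0$, for some fixed integer $m$. By Lemma 5 applied to $g$ at $a_0$, they equal $gc_i$ on a smaller fixed neighbourhood, with $c_i=O(\|L_\nu\|^{-m})$. Let $P_i$ be the Taylor polynomial of $c_i$ at $a_\nu$ of degree $m$, and put $e_i=gP_i\in E^{(m)}$.

Let $V^*_\nu(w)$ be the matrix with columns $S_\nu e_i(a_\nu+L_\nu w)$. Then $V^*_\nu-\tilde V(t_\nu)=O(\|L_\nu\|)$ on $\mathbb B$. In particular $V^*_\nu$ is uniformly bounded there. Its columns are polynomial combinations of the first columns of $\tilde V(t_\nu)$, so $V^*_\nu\mathcal B^k\subset Y_\nu$. Hence $V^*_\nu Q(t_\nu)$ maps $Y_\nu$ to itself and differs from the identity by $o(1)$. For large $\nu$ it has an inverse on $Y_\nu$ of norm at most $2$.

Let $h$ be a bounded section of $\mathcal M$ over $a_\nu+L_\nu\mathbb B$. By Theorem B, $H(w)=S_\nu h(a_\nu+L_\nu w)$ belongs to $Y_\nu$. Therefore
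$$H=V^*_\nu u,\qquad u=Q(t_\nu)\big(V^*_\nu Q(t_\nu)\big)^{-1}H,\qquad\sup_\Delta|u|\lesssim\sup_{\mathbb B}|H|.$$
The numbers $k,m$, the polydisc $\Delta$ and all constants are independent of $\nu$. After rescaling the $e_i$ by a fixed constant, the statement therefore holds with $n=\nu$ for large $\nu$. This is a contradiction. ∎

## 4. A uniformly exact resolution

For $e\in\mathcal O(\Omega^k)$ and $a\in D$, put $|e|_a=\sup_{B_a(\varepsilon_1)^k}|e|$. For $k=0$ this is the modulus of a number.

**Lemma 7.** *Let $E\subset\mathcal O(\Omega^k)$ be finite-dimensional, and let $K\subset\Omega$ be a compact neighbourhood of $\overline D$. There is $m$ such that, for each fixed $s\in(0,\varepsilon_1]$,*
$$|e(x)|\lesssim\big(1+\max_i|x_i-a|_a\big)^m\sup_{B_a(s)^k}|e|\qquad(e\in E,\ a\in D,\ x\in K^k). \tag{6}$$
*Consequently, for any fixed norm $|\cdot|$ on $E$,*
$$|e|_z\lesssim\Lambda(z,\zeta)^m|e|_\zeta,\qquad\delta(a)^m|e|\lesssim|e|_a\lesssim|e|. \tag{7}$$
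*If $k=1$ and $e$ vanishes on $Z$, then for $z\in\overline D$ and $\zeta\in D$,*
$$|e(z)|\lesssim\min\big(1,\tau(z)/d\big)^{1/2}\Lambda^m|e|_\zeta. \tag{8}$$

*Proof.* We use Bautin's Noetherian argument. Put $\mathbf a=(a,\dots,a)$ and expand $e(\mathbf a+y)=\sum_jF_j(e,a,y)$, with $F_j$ homogeneous of degree $j$ in $y$. At a point $(0,a_0,0)$ with $a_0\in\overline D$, the ideal generated by the germs $F_j$ is generated by finitely many of them. By Krull's theorem it contains $e(\mathbf a+y)$. Linearity in $e$ and compactness of $\overline D$ give $n$ and $c>0$ with
$$|e(\mathbf a+y)|\lesssim\sum_{j\le n}|F_j(e,a,y)|\qquad(e\in E,\ a\in\overline D,\ |y|\le c).$$
Cauchy's estimate gives $|F_j|\le(\max_i|y_i|_a/s)^j\sup_{B_a(s)^k}|e|$. This proves (6) when $|x-\mathbf a|\le c$.

Otherwise $\max_i|x_i-a|_a\gtrsim\delta(a)^{-1/2}$. The identity theorem and compactness give
$$\sup_{K^k}|e|\lesssim\sup_{|y|\le c}|e(\mathbf a+y)|\lesssim\delta(a)^{-n}\sup_{B_a(s)^k}|e|.$$
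So (6) holds with $m=2n$, and (7) follows from (G2) and (G4).

For (8), note first that (6) gives $|e(z)|\lesssim\Lambda^m|e|_\zeta$. Let $z'\in Z\cap D$ with $t=d(z',z)\le d$. Put $R=c'(d/t)^{1/2}$, with $c'$ small. For $|u|\le R$, the point $x=z+u(z'-z)$ lies in $K$, and $|x-\zeta|_\zeta\lesssim\Lambda$ by (G2) and (G3). If $R\ge2$, then (6) and Cauchy's estimate in $u$ give
$$|e(z)|=|e(z)-e(z')|\lesssim R^{-1}\Lambda^m|e|_\zeta .$$
If $R<2$, this bound is already known. Now take the infimum over $z'$. ∎

**Proposition 8.** *After shrinking $\Omega$, there are finite-dimensional spaces $E_0=\mathbb C$ and $E_k\subset\mathcal O(\Omega,E_{k-1})\subset\mathcal O(\Omega^k)$, $1\le k\le N$, with the following properties. Let $f_k(z):E_k\to E_{k-1}$ be evaluation at $z$. Put $\mathcal M_0=\mathcal J$ and $\mathcal M_k=\ker f_k\subset\mathcal O\otimes E_k$.*

*(i) $\operatorname{im}f_k=\mathcal M_{k-1}$, and $|f_k(z)e|_z\le|e|_z$ for $z\in D$.*

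*(ii) For each $s\in(0,\varepsilon_1]$ there are $s'\in(0,s]$ and $C$ such that the following holds for all $a\in D$. For every bounded section $h$ of $\mathcal M_{k-1}$ on $B_a(s)$ there is $u\in\mathcal O(B_a(s'),E_k)$, depending linearly on $h$, with*
$$f_ku=h,\qquad\sup_{B_a(s')}|u|_a\le C\sup_{B_a(s)}|h|_a.$$

*Proof.* Suppose $E_{k-1}$ and the coherent sheaf $\mathcal M_{k-1}$ have been constructed. Shrink $\Omega$, keeping it connected, so that $\mathcal M_{k-1}$ is the image of a holomorphic matrix $g$ (Cartan's Theorem A).

Identify $E_{k-1}$ with $\mathbb C^l$. By John's theorem there are $S_a\in GL_l(\mathbb C)$ with $|S_ae|\asymp|e|_a$, uniformly in $a$. By (7), $\|S_a\|\|S_a^{-1}\|\lesssim\delta(a)^{-m}$. Apply Proposition 6 with $\gamma=2m+2$, and put $E_k=E^{(n)}$. Then (i) is immediate.

It suffices to prove (ii) for small $s$. For such $s$, the triple $(a,sL_a,S_a)$ satisfies (3) for all $a\in D$. The resulting $e_i$ are uniformly bounded on $B_a(s)^k$, so $|e_i|_a\lesssim1$ by (6). Take $s'=s/n$ and $u(z)=\sum u_i(z)e_i\in E_k$. ∎

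From now on, $m$ is an exponent for which Lemma 7 holds for all the $E_k$. For an $E_k$-valued form $\theta$, the symbol $|\theta(z)|_z$ denotes the operator norm obtained by using $|\cdot|_z$ both on vectors and on $E_k$.

## 5. Solving $\bar\partial$ in the variable norms

**Lemma 9.** *For each $b>0$ there is a linear operator $T$ with the following property. Let $W:D\to[0,\infty)$ satisfy $W(\zeta)\lesssim\Lambda(z,\zeta)^bW(z)$. Let $\theta$ be a smooth $\bar\partial$-closed $E_k$-valued $(0,k)$-form on $D$, where $1\le k\le N$, with $|\theta(z)|_z\lesssim\delta(z)^{1/4}W(z)$. Then $T\theta$ is smooth, $\bar\partial T\theta=\theta$, and*
$$|T\theta(z)|_z\lesssim\delta(z)^{1/4}W(z)\quad(k\ge2),\qquad|f_1(z)T\theta(z)|\lesssim\tau(z)^{1/4}W(z)\quad(k=1).$$

*Proof.* **The kernel.** Changing the defining function changes $\delta$, $d$ and the metric only by bounded factors. By Fornæss's embedding theorem [Fo], we may therefore assume here that $\rho=\rho'\circ\psi$. The map $\psi$ is a holomorphic embedding of a pseudoconvex neighbourhood of $\overline D$ into some $\mathbb C^{N'}$, and $\rho'$ has positive definite real Hessian on a convex neighbourhood of $\psi(\overline D)$. By Hefer's lemma,
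$$H:=\partial\rho'(\psi(\zeta))\big(\psi(\zeta)-\psi(z)\big)=\sum_jh_j(\zeta,z)(\zeta_j-z_j).$$
The form $h=\sum h_jd\zeta_j$ is smooth, is holomorphic in $z$, and equals $\partial\rho(\zeta)$ when $z=\zeta$.

Write $\delta=\delta(\zeta)$ and $v=\delta+H$. Convexity gives $2\operatorname{Re}v\ge\delta(\zeta)+\delta(z)+c|\zeta-z|^2$. Also $H=\partial\rho(\zeta)(\zeta-z)+O(|\zeta-z|^2)$. Hence $|v|\asymp d$. Put
$$\mathsf s=\frac{\sum_j(\bar\zeta_j-\bar z_j)d\zeta_j}{\delta}+\frac{\overline Hh}{\delta^2},\qquad \ell^2=\langle\mathsf s,\zeta-z\rangle=\frac{|\zeta-z|^2}{\delta}+\frac{|H|^2}{\delta^2}.$$
Fix an integer $\alpha\ge4N+m+b$. The Berndtsson–Andersson kernel [BA] for these data is
$$\mathcal K=\sum_{j=0}^{N-1}c_j\Big(\frac\delta v\Big)^{\alpha+j}\,\frac{\mathsf s\wedge(\bar\partial\mathsf s)^{N-1-j}\wedge(\bar\partial(h/\delta))^j}{\ell^{2(N-j)}},$$
where $\bar\partial$ acts on both variables and the $c_j$ are constants. Put $T\theta=\pm\int_\zeta\mathcal K\wedge\theta$, with the sign depending on the degree. The weighted Koppelman formula of [BA] states that
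$$\theta=\bar\partial T\theta+T\bar\partial\theta \tag{9}$$
for compactly supported smooth $(0,k)$-forms with $k\ge1$. There is no projection term because $h$ is holomorphic in $z$.

The kernel is unchanged if $\mathsf s,\ell^2$ are replaced by $\delta^2\mathsf s,\delta^2\ell^2$. Moreover $H\neq0$ for $\zeta\in\partial D$ and $z\in D$. So $\mathcal K$ is smooth off the diagonal in $\overline D_\zeta\times D_z$. As $\zeta\to\partial D$, it and all its $z$-derivatives are $O(\delta^{\alpha-N})$, locally uniformly in $z$. Near the diagonal, after substituting $\zeta=z+y$, all its $z$-derivatives are $O(|y|^{1-2N})$.

The given form $\theta$ has Euclidean size $O(\delta^{-N-m-b})$, so $T\theta$ is smooth. Apply (9) to $\chi(\delta/\eta)\theta$, where $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. Letting $\eta\to0$ gives $\bar\partial T\theta=\theta$.

**The estimates.** First measure all differentials, including the $d\bar z_j$, in the metric at $\zeta$. Coordinate differentials have norm at most $\delta^{1/2}$, and $\partial\rho(\zeta)$ has norm at most $\delta$. Hence
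$$|h|+|\bar\partial\overline H|\lesssim\delta\Lambda^{1/2},\qquad|\bar\partial h|\lesssim\delta,\qquad|H|\lesssim\delta\Lambda .$$
It follows that $|\mathsf s|\lesssim\ell\Lambda$, $|\bar\partial\mathsf s|\lesssim\Lambda^2$ and $|\bar\partial(h/\delta)|\lesssim\Lambda$. Also $\ell\lesssim\Lambda$ and $|\zeta-z|_\zeta\lesssim\ell+\ell^2$. Therefore
$$|\mathcal K|\lesssim\Lambda^{2N-\alpha}\big(1+|\zeta-z|_\zeta^{1-2N}\big).$$
The volume form of the metric is comparable to $\delta^{-N-1}dV=\Lambda^{N+1}d^{-N-1}dV$. By hypothesis, $|\theta(\zeta)|_\zeta\lesssim d^{1/4}\Lambda^bW(z)$.

Now pass to the norms at $z$. By (G3), each of the $k-1$ differentials $d\bar z$ contributes a factor $(\delta(z)/d)^{1/2}\Lambda$. By (7), the norm on $E_k$ contributes $\Lambda^m$. By the choice of $\alpha$, the total power of $\Lambda$ is at most $0$. For $k\ge2$, the estimate follows from (2) with $t_0=\delta(z)$.

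For $k=1$, the elements of $E_1$ vanish on $Z$, and $f_1(z)e=e(z)$. Use (8) in place of (7), and then (2) with $t_0=\tau(z)$. ∎

## 6. Proof of Theorem 1

### Local extensions

Put $s_0=\varepsilon/8$ and $s_k=(s_{k-1}/4)'$, in the notation of Proposition 8(ii). Put $\eta=s_N/10$.

Choose a maximal family of disjoint sets $B_{a_j}(\eta/20)$. By (G4) and (G5), the sets $B_{a_j}(\eta/2)$ cover $D$, and the sets $U_j=B_{a_j}(\eta)$ are locally finite with bounded overlap. Take a partition of unity $\chi_j\in C_c^\infty(U_j)$ with $|\bar\partial\chi_j(z)|_z\lesssim1$. If $U_i$ meets $U_j$, then the norms at $a_i$ and $a_j$ are comparable, and
$$B_{a_i}(s_k/4)\subset B_{a_j}(s_k)\qquad(0\le k\le N). \tag{10}$$

Let $c_j$ be the extension of $\phi$ to $B_{a_j}(2s_0)$ of least $L^2$-norm. It exists and is linear in $\phi$, because the $L^2$ sections of $\mathcal J$ form a closed subspace. Put $M_j=\sup_{B_{a_j}(s_0)}|c_j|$. For $z\in U_j$ we have $B_{a_j}(2s_0)\subset B_z(\varepsilon)$, so the sub-mean value inequality gives
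$$M_j\lesssim\|\phi\|_z\qquad(z\in U_j). \tag{11}$$
If $M_j\ne0$, then $B_{a_j}(2s_0)$ meets $Z$, and hence $\tau(z)\lesssim d(z,a_j)$ for all $z$.

Define
$$W(z)=\sum_jM_j\,\delta(a_j)^\beta\,d(z,a_j)^{-\beta-1/4}.$$
By (G1), $W(\zeta)\lesssim\Lambda(z,\zeta)^{\beta+1/4}W(z)$. Thus $W$ is finite everywhere or nowhere. We construct the operator on the vector space of those $\phi$ for which $W$ is finite.

### Gluing

For $J=(j_0,\dots,j_k)$ with $U_{j_0}\cap\dots\cap U_{j_k}\ne\emptyset$ and $1\le k\le N$, we define $c_J\in\mathcal O(B_{a_{j_0}}(s_k),E_k)$ inductively so that
$$f_kc_J=\sum_{i=0}^k(-1)^ic_{j_0\dots\widehat{j_i}\dots j_k}. \tag{12}$$
By (10), the right side is defined on $B_{a_{j_0}}(s_{k-1}/4)$. It is a section of $\mathcal M_{k-1}$. For $k=1$ it is a difference of two extensions of $\phi$. For $k\ge2$ it is killed by $f_{k-1}$, since the Čech coboundary has square zero. Proposition 8(ii) therefore gives $c_J$, linear in $\phi$, with $\sup|c_J|_{a_{j_0}}\lesssim\sum_iM_{j_i}$.

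For $0\le k\le N$ put
$$\omega_k=\sum_Jc_J\,\chi_{j_0}\,\bar\partial\chi_{j_1}\wedge\dots\wedge\bar\partial\chi_{j_k}.$$
Since $\sum\chi_j=1$ and $\sum\bar\partial\chi_j=0$, equation (12) gives $f_k\omega_k=\bar\partial\omega_{k-1}$. Moreover,
$$|\omega_k(z)|_z\lesssim\sum_{j:\,z\in U_j}M_j\lesssim\delta(z)^{1/4}W(z).$$

Take $T$ from Lemma 9 with $b=\beta+1/4$. Define
$$\theta_N=\omega_N,\qquad\theta_{k-1}=\omega_{k-1}-f_kT\theta_k\quad(k=N,\dots,1).$$
The form $\theta_N$ is $\bar\partial$-closed for degree reasons. Since consecutive maps $f_k$ compose to zero, $f_k\theta_k=f_k\omega_k$. Hence $\bar\partial\theta_{k-1}=f_k\omega_k-f_k\theta_k=0$ at each step. By Lemma 9 and Proposition 8(i), the bound $|\theta_k(z)|_z\lesssim\delta(z)^{1/4}W(z)$ persists for $k\ge1$, so the recursion is well defined.

Thus $\Phi=\theta_0$ is holomorphic and linear in $\phi$. Since $\delta\le\tau$,
$$|\Phi(z)|\lesssim\tau(z)^{1/4}W(z). \tag{13}$$
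On $U_i$ we have $\Phi-c_i=f_1\big(\sum_j\chi_jc_{ij}-T\theta_1\big)$, and the expression in parentheses is smooth. Taking the holomorphic parts of Taylor series shows that $\Phi-c_i\in\mathcal J_z+\mathfrak m_z^n$ for all $n$ and all $z\in U_i$. By Krull's theorem, $\Phi-c_i$ is a section of $\mathcal J$. So $\Phi$ extends $\phi$.

### Upper bounds

Write $\tau^{1/4}W=\sum_jK_jM_j$, summing only over $j$ with $M_j\ne0$, where
$$K_j(z)=\Big(\frac{\tau(z)}{d(z,a_j)}\Big)^{1/4}\Lambda(z,a_j)^{-\beta}\lesssim\Lambda(z,a_j)^{-\beta}.$$
By (G4) and (G5), $\sum_{d(z,a_j)<t}\delta(a_j)^{N+1}\lesssim t^{N+1}$. Since $\beta\ge N+1$, summing over dyadic $t\gtrsim\tau(z)$ gives
$$\sum_jK_j(z)\lesssim\sum_t(\tau(z)/t)^{1/4}\lesssim1 .$$
With (11), this gives $\tau^{1/4}W\lesssim\sup_z\|\phi\|_z$.

Next let $p<\infty$ and $\beta'=\beta\min(1,p)>N+1+r$. Hölder's inequality for $p\ge1$, and subadditivity for $p<1$, give
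$$(\tau^{1/4}W)^p\lesssim\sum_j\Lambda(\cdot,a_j)^{-\beta'}M_j^p.$$
By (G5) and dyadic summation, the integral of $\Lambda(\cdot,a_j)^{-\beta'}$ is $\lesssim\delta(a_j)^{N+1+r}$. Here we integrate against $\delta^rdV$ if $r>-1$, and over a level set of $\delta$ if $r=-1$. Hence, by (11),
$$\|\tau^{1/4}W\|_{p,r}^p\lesssim\sum_jM_j^p\,\delta(a_j)^{N+1+r}\lesssim\int_D\|\phi\|_z^p\,\delta^r\,dV.$$
So $W$ is finite whenever the right side of (a) or (b) is finite. Now (13) proves (c) and both upper bounds.

### Lower bounds

Let $\Phi$ be any extension of $\phi$. Then $\|\phi\|_z\le\sup_{B_z(\varepsilon)}|\Phi|$, which completes (b). The sub-mean value inequality on $B_z(2\varepsilon)$ and Fubini's theorem give
$$\int_D\|\phi\|_z^p\,\delta^r\,dV\lesssim\int_Y|\Phi|^p\delta^r\,dV,\qquad Y=\{z\in D:\tau(z)\le C\delta(z)\}.$$
This completes (a) for $r>-1$.

For $r=-1$ we use Hörmander's Carleson measure theorem [Hö]. It says that if $\mu\{d(\cdot,\xi_0)<t\}\lesssim t^N$ for all $\xi_0\in\partial D$ and $t>0$, then $\int|\Phi|^pd\mu\lesssim\|\Phi\|_{p,-1}^p$. We verify the hypothesis for $\mu=1_Y\delta^{-1}dV$. It suffices to consider small $t$.

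Let $\mathbf n$ be the outer unit normal, and put $a=\xi_0-t\mathbf n(\xi_0)$. A point $z$ with $d(z,\xi_0)<t$ has the form $\xi-s\mathbf n(\xi)$, where $s\asymp\delta(z)\lesssim t$ and
$$\xi\in\Gamma:=\{\xi\in\partial D:|\xi-a|_a\le R\}$$
for a fixed $R\ge1$. Choose $0\ne e\in E_1$. If $z\in Y$, then $\tau(\xi)\lesssim s$, so (8) gives $s\gtrsim t\,|e(\xi)|^2/|e|_a^2$. Integrating $ds/s$, we get
$$\mu\{d(\cdot,\xi_0)<t\}\lesssim\int_\Gamma\Big(1+\log^+\frac{|e|_a}{|e(\xi)|}\Big)d\sigma(\xi). \tag{14}$$

The function $u(w)=\log(|e(a+L_aw)|/|e|_a)$ is subharmonic on $|w|<3R$. By (6) it is bounded above there, uniformly in $a$, and $\sup_{|w|<\varepsilon_1}u=0$. Such functions form a bounded family in $L^1_{\rm loc}$. So in the Riesz decomposition of $u$ on $|w|<2R$, the mass is uniformly bounded, and the harmonic part is uniformly bounded on $|w|\le R$.

Let $\sigma'$ be the image of $t^{-N}\sigma|_\Gamma$ in the variable $w$. Near $a$, the boundary is a Lipschitz graph over the real hyperplane $\operatorname{Re}\partial\rho(a)=0$. A translate of $sL_a\mathbb B$ projects onto a subset of this hyperplane of area $\asymp(st)(s\sqrt t)^{2N-2}$. Thus balls of radius $s$ have $\sigma'$-measure $\lesssim s^{2N-1}$.

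Consequently the Newtonian potential of $\sigma'$ (the logarithmic potential if $N=1$) is uniformly bounded on $|w|\le 2R$. Fubini's theorem gives $\int|u|\,d\sigma'\lesssim1$. So the right side of (14) is $\lesssim t^N$, and Theorem 1 is proved. ∎

## 7. The corollaries and an example

Since Theorem 1 holds for every small $\varepsilon$, we may apply it with a radius depending on $X$.

**Proof of Corollary 3.** For $a\in Z\cap D$, write $Z$ near $a$ as a graph $\{a+\xi+G_a(\xi):\xi\in T_aZ\}$, with $G_a(\xi)\perp T_aZ$ and $G_a(\xi)=O(|\xi|^2)$ uniformly. Let $\Pi_a$ be the orthogonal projection onto $T_aZ$, and put
$$\Theta_a(w)=a+L_aw+G_a(\Pi_aL_aw).$$
Since $\|L_a^{-1}\|\|L_a\|^2\lesssim1$, we have $L_a^{-1}(\Theta_a(w)-a)=w+O(|w|^2)$ uniformly. So on a ball of fixed size, $\Theta_a$ is a chart with uniform bounds relative to $|\cdot|_a$. In this chart $Z$ is a linear subspace.

The volume form induced on $Z$ by the metric is
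$$d\lambda_Z=\delta^{\kappa-N-1}\big(\delta+|\partial(\rho|_Z)|^2\big)dV_Z.$$
In the chart it is comparable to Lebesgue measure, and $|\phi|_M$ is comparable to the Euclidean norm of the $M$-jet of $\phi$. The Taylor polynomial of order $M$ in the directions normal to $Z$ is a local extension of $\phi$. Take $a\in Z\cap\overline{B_z(\varepsilon)}$, if there is such a point. For small $\varepsilon$, the sub-mean value inequality gives
$$\|\phi\|_z^p\lesssim\sup_{Z\cap B_a(C\varepsilon)}|\phi|_M^p\lesssim\int_{Z\cap B_z(\varepsilon_1)}|\phi|_M^p\,d\lambda_Z. \tag{15}$$
Conversely, Cauchy's estimates give $|\phi|_M(a)\lesssim\|\phi\|_z$ for $z\in B_a(\varepsilon/4)$. Integrate both inequalities using Fubini's theorem and (G5), or take suprema, and apply Theorem 1. ∎

**Proof of Corollary 2.** We use two properties of Andersson's norm [An, §§1–3]. First, it is locally comparable to a finite sum of moduli of holomorphic functions on $Z$. Second, let $(x,y)$ be coordinates with $Z=\{y=0\}$, and let $M$ be a multi-index with $\mathcal I=(y_1^{M_1+1},\dots,y_\kappa^{M_\kappa+1})\subset\mathcal J$. If $\gamma$ is holomorphic and $\gamma\mathcal J\subset\mathcal I$, then
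$$|\partial_y^m\partial_x^\alpha(\gamma\phi)(x,0)|\lesssim|\phi|_X\qquad(m\le M,\ |\alpha|\le|M-m|). \tag{16}$$

Fix $\xi_0\in Z\cap\partial D$. By transversality we can choose the coordinates so that $\rho_y=0$ and $\rho_x\ne0$ at $\xi_0$. By the Cohen–Macaulay hypothesis, $\mathcal O/\mathcal J$ is free over the functions of $x$ near $\xi_0$, with a basis of monomials $y^i$, $i\in I$. Write
$$y^m\equiv\sum_{i\in I}c_{mi}(x)y^i\pmod{\mathcal J}\qquad(m\le M), \tag{17}$$
and put $\gamma_i=\sum_{m\le M}c_{mi}y^{M-m}$. The coefficient of $y^M$ in $\gamma_iF$ is the $i$-th coordinate of $F$ modulo $\mathcal J$. Applying this to $y^{M-m}F$ with $F\in\mathcal J$ shows that $\gamma_i\mathcal J\subset\mathcal I$.

For a small matrix $A$, use the coordinates $(x',y)=(x+Ay,y)$. Let $\mathcal L_i^A\phi$ be the coefficient of $y^M$ in $\gamma_i\phi$ in these coordinates. By (16) and the chain rule, $|\mathcal L^A_i\phi|\lesssim|\phi|_X$, uniformly in $A$.

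Re-expand the relations (17) with $m\notin I$ in $(x',y)$, modulo $\mathcal I$. For small $A$ they can still be solved for the $y^m$, $m\notin I$, because the relevant matrix is the identity at $A=0$. So $\phi\equiv\sum_{i\in I}\psi_i(x')y^i$. The matrix $(\mathcal L^A_iy^j)_{i,j\in I}$ is also close to the identity. Hence the $\psi_i$ are unique and satisfy $|\psi_i|\lesssim|\phi|_X$.

For $a\in Z\cap D$ near $\xi_0$, choose a small $A$ with $\rho_y(a)=\rho_x(a)A$. The retraction $\pi(x,y)=(x+Ay,0)$ then satisfies $\partial\rho(a)\circ d\pi(a)=\partial\rho(a)$. So it maps $B_a(s)$ into $Z\cap B_a(Cs)$. Using the extension $\sum\psi_i(x')y^i$, we obtain (15) with $|\phi|_X$ in place of $|\phi|_M$, for $z$ near $\partial D$. By transversality, $d\lambda_Z\asymp\delta^{\kappa-N-1}dV_Z$.

For $z$ in a compact subset of $D$, apply Andersson's theorem with $p=1$, $r=0$ to $\{\delta>s\}$, for a small fixed $s$. It gives $\|\phi\|_z\lesssim\sup_{Z\cap\{\delta\ge s\}}|\phi|_X$. By the sub-mean value inequality, the $p$-th power of this supremum is bounded by the right side of (1). Now integrate, or take suprema, and apply Theorem 1. ∎

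**Proof of Corollary 4.** The bound $\Delta_n(\phi)\lesssim\|\Phi\|_\infty$ follows from Cauchy's formula for divided differences.

For the converse, put $f_a(w)=f(a+L_aw)/|f|_a$. By (6) and Montel's theorem, the $f_a$ lie in a compact family of holomorphic functions on $\varepsilon_1\mathbb B$, none of them identically zero. By compactness there are $c>0$ and $n$ with the following property. For each $a$ there are unitary coordinates $(w',w_N)$ and a cylinder
$$\{|w'|\le r',\ |w_N|\le r''\}\subset\tfrac\varepsilon4\mathbb B,\qquad r',r''\ge c,$$
on which $f_a(w',\cdot)$ has no zero with $|w_N|=r''$ and at most $n$ zeros with $|w_N|<r''$.

Divide any extension of $\phi$ by $f_a$ on this cylinder, by the Weierstrass theorem. The remainder extends $\phi$, and for each $w'$ it is the Newton interpolation polynomial at these zeros. So it is bounded by $C\Delta_n(\phi)$. If $X$ is reduced, the zeros are distinct for a dense set of $w'$, which suffices by continuity. Now apply Theorem 1(b) with radius $c/2$. ∎

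**Example: (1) fails without the Cohen–Macaulay hypothesis.** In $\mathbb C^4_{z,w}$ let
$$\mathcal J=(w_1^2,\ w_1w_2,\ w_2^2,\ w_1z_2-w_2z_1),\qquad D=\{|z_1-1|^2+|z_2|^2+|w|^2<1\}.$$
All of (A) holds, except that $X$ is not Cohen–Macaulay at $0\in\partial D$. By [An, §3], on $Z=\{w=0\}$ we have
$$|\phi|_X\asymp|\phi|+|z||\partial_z\phi|+|z_1\partial_{w_1}\phi+z_2\partial_{w_2}\phi|.$$
Let $r>-1$ and $kp>r+5$, and put $\phi_t=w_1z_1^{-1}(z_1+t)^{-k}$ for small $t>0$. Then $|\phi_t|_X\asymp|z_1+t|^{-k}$, so the right side of (1) is $O(t^{r+5-kp})$.

Every extension $\Phi$ satisfies $\partial_{w_1}\Phi(a)=t^{-1}(2t)^{-k}$ at $a=(t,0,0,0)$. Cauchy's estimate on $B_a(\varepsilon_0)$ gives
$$\|\Phi\|_{p,r}^p\gtrsim t^{r+5}\big(t^{1/2}|\partial_{w_1}\Phi(a)|\big)^p\asymp t^{r+5-kp-p/2}.$$
Letting $t\to0$ shows that (1) holds with no constant $C$. Theorem 1 still applies to this $X$.

## References

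[AM1] W. Alexandre, E. Mazzilli, *Extension with growth estimates of holomorphic functions defined on singular analytic spaces*, arXiv:1101.4200.

[AM2] W. Alexandre, E. Mazzilli, *Extension of holomorphic functions defined on singular complex hypersurfaces with growth estimates in strictly pseudoconvex domains of $\mathbb C^n$*, arXiv:1802.04033.

[Am] E. Amar, *Extension de fonctions holomorphes et courants*, Bull. Sci. Math. 107 (1983).

[An] M. Andersson, *$L^p$-estimates of extensions of holomorphic functions defined on a non-reduced subvariety*, Ann. Inst. Fourier 74 (2024), 783–809; arXiv:2004.07152.

[BA] B. Berndtsson, M. Andersson, *Henkin–Ramirez formulas with weight factors*, Ann. Inst. Fourier 32 (1982).

[BD] C. Bruce, A. Dor-On, *A proof of the Arveson–Douglas conjecture*, arXiv:2611.37464.

[Cu] A. Cumenge, *Extension dans des classes de Hardy de fonctions holomorphes et estimations de type "mesures de Carleson" pour l'équation $\bar\partial$*, Ann. Inst. Fourier 33 (1983).

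[DFT1] L. Ding, X. Fang, X. Tang, *The homogeneous Arveson–Douglas theorem*, arXiv:2611.41335.

[DFT2] L. Ding, X. Fang, X. Tang, *Essential normality and Schatten estimates for polynomial submodules of the Drury–Arveson shift*, arXiv:2612.05981.

[DM] K. Diederich, E. Mazzilli, *A remark on the theorem of Ohsawa–Takegoshi*, Nagoya Math. J. 158 (2000).

[Fo] J. E. Fornæss, *Embedding strictly pseudoconvex domains in convex domains*, Amer. J. Math. 98 (1976).

[Ga] A. Galligo, *Théorème de division et stabilité en géométrie analytique locale*, Ann. Inst. Fourier 29 (1979).

[He] G. M. Henkin, *Continuation of bounded holomorphic functions from submanifolds in general position to strictly pseudoconvex domains*, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972).

[Hi] H. Hironaka, *Flattening theorem in complex-analytic geometry*, Amer. J. Math. 97 (1975).

[HLT] H. Hironaka, M. Lejeune-Jalabert, B. Teissier, *Platificateur local en géométrie analytique et aplatissement local*, Astérisque 7–8 (1973).

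[Hö] L. Hörmander, *$L^p$ estimates for (pluri-)subharmonic functions*, Math. Scand. 20 (1967).

[Lu] D. H. Luecking, *Interpolation without separation in Bergman spaces*, preprint.

[Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[OF] J. M. Ortega, J. Fàbrega, *Division and extension in weighted Bergman–Sobolev spaces*, Publ. Mat. 36 (1992), 837–859.
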